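\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,booktabs,tikz}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\CDC}{CDC}
\DeclareMathOperator{\Upairs}{U}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\tikzset{vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=13pt,font=\scriptsize}}

\title{Movable Graphs up to Eight Vertices:\\ a Proof without Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is movable if, for suitable edge lengths, it has infinitely many
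non-congruent injective realizations in the plane.
Grasegger, Legersk\'y and Schicho proved that the constant distance closure of a
movable graph is not complete, and that the converse holds up to 8 vertices but not in general.
Their proof uses valuations of function fields and a computer enumeration.
We give a short proof that can be checked by hand.
A limit argument replaces the valuations, and two small subgraphs replace the enumeration.
We also show that the converse fails already for 9 vertices, so the bound 8 is sharp.
\end{abstract}

\section{Introduction}

Rigidity Theory asks in how many ways a graph can be placed in the plane
when the lengths of its edges are prescribed.
The graph is called movable if some choice of lengths admits infinitely many
non-congruent placements in which no two vertices coincide.
Edges may cross or overlap.

For generic lengths, flexibility is decided by the theorem of
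Pollaczek-Geiringer~\cite{Geiringer} and Laman~\cite{Laman}.
Special lengths can make a generically rigid graph move.
The classical examples are Dixon's mechanisms for bipartite graphs~\cite{Dixon},
see also~\cite{MT,KO}.
If non-adjacent vertices may coincide, then flexible lengths exist for a connected graph
exactly when it has a certain edge coloring, called a NAC-coloring~\cite{GLSflexible};
see~\cite{CGHHLN,LL} for recent work on these colorings.

Our subject is the main result of Grasegger, Legersk\'y and Schicho~\cite{GLSinjective}
on injective placements.
They use NAC-colorings to add edges to a graph $G$,
obtaining its constant distance closure $\CDC(G)$, and they prove the following.
\begin{enumerate}
\item $G$ is movable if and only if $\CDC(G)$ is movable.
  In particular, $G$ is not movable if $\CDC(G)$ is complete.
\item A graph $G$ with at most 8 vertices is movable if and only if $\CDC(G)$ is not complete.
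\item The second statement is false without the bound on the number of vertices.
\end{enumerate}
Their proof of the first statement uses function fields of algebraic motions and the
NAC-colorings that are active in a motion.
For the second, they compute the closures of all graphs with at most 8 vertices and a
spanning Laman subgraph.
The result is a list of 21 graphs, which are then shown to be movable.
For the third, they use a graph with 25 vertices, proposed by Jord\'an, together with
the classification of the motions of $K_{5,5}$ from~\cite{MT}.
We know of no other proof of the second statement, which is quoted for instance
in~\cite{GLSclassification}.

We prove the three statements as Theorem~\ref{thm:closure}, Corollary~\ref{cor:main}
and Theorem~\ref{thm:nine}.
The main observation is that up to 8 vertices the NAC-colorings need not be computed.
It is enough to know that the closure turns the two triangles of every copy of the graphs
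$D$ and $N$ in Figure~\ref{fig:graphs} into a clique.
This property passes to induced subgraphs and makes an induction possible.
The list of 21 graphs is then not needed, and we do not rederive it.
Apart from a few general families, seven graphs remain, and six of them move by
linear combinations of the coordinates in Dixon's first mechanism.
Our counterexample is the graph $G_9$ in Figure~\ref{fig:graphs}.
It has the smallest possible number of vertices, and we have not found it in the literature
on movability.
The only outside results that we use are Chevalley's theorem on constructible sets
and the constant rank theorem.

Section~\ref{sec:prelim} contains the definitions and two lemmas on NAC-colorings.
In Section~\ref{sec:comb} we prove the necessary condition and describe the small graphs
that satisfy it.
Section~\ref{sec:constr} provides motions for these graphs and ends with the counterexample.

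\begin{figure}[htb]
\centering
\begin{tikzpicture}[thick]
  \begin{scope}
    \node[vx] (p) at (0,1.1) {}; \node[vx] (q) at (0,-1.1) {};
    \node[vx] (r) at (-0.8,0) {}; \node[vx] (s) at (0.8,0) {};
    \draw (r)--(s)--(p)--(r)--(q)--(s);
    \node at (0,-2.1) {$D$};
  \end{scope}
  \begin{scope}[xshift=4.2cm]
    \node[vx] (a) at (0,-0.3) {$a$};
    \node[vx] (b) at (-0.9,-1.2) {$b$}; \node[vx] (c) at (0.9,-1.2) {$c$};
    \node[vx] (a2) at (-0.6,0.5) {$a_2$}; \node[vx] (a1) at (0.6,0.5) {$a_1$};
    \node[vx] (b1) at (-1.6,1.2) {$b_1$}; \node[vx] (c1) at (1.6,1.2) {$c_1$};
    \draw (a)--(b)--(c)--(a)--(a1)--(a2)--(a);
    \draw (a2)--(b1)--(c1)--(a1); \draw (b)--(b1); \draw (c)--(c1);
    \node at (0,-2.1) {$N$};
  \end{scope}
  \begin{scope}[xshift=9cm]
    \foreach \k in {0,...,8} {\node[vx] (v\k) at ({90+40*\k}:1.5) {$\k$};}
    \draw (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v8)--(v0);
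    \draw (v0)--(v3)--(v6)--(v0); \draw (v1)--(v4)--(v7)--(v1); \draw (v2)--(v5)--(v8)--(v2);
    \node at (0,-2.1) {$G_9$};
  \end{scope}
\end{tikzpicture}
\caption{The graphs $D$ and $N$ govern movability up to 8 vertices.
The graph $G_9$ equals its constant distance closure, but it is not movable.}
\label{fig:graphs}
\end{figure}

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
We allow disconnected graphs, because our induction deletes vertices.
The plane is identified with $\CC$.

\begin{defn}
A \emph{labeling} of a graph $G=(V_G,E_G)$ is a map $\lambda\colon E_G\to\RR_{>0}$.
A \emph{realization} compatible with $\lambda$ is a map $\rho\colon V_G\to\CC$ with
$|\rho(u)-\rho(v)|=\lambda(uv)$ for all $uv\in E_G$.
Two realizations are \emph{congruent} if they differ by a direct isometry.
The graph is \emph{movable} if some labeling has infinitely many pairwise non-congruent
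injective realizations.
A \emph{motion} is a continuous family $\rho_t$ of such realizations, where $t$ runs
through an open interval.
\end{defn}

A graph with a motion is movable, and a spanning subgraph of a movable graph is movable.
A complete graph is not movable, since its edge lengths determine a realization up to
congruence and reflection.

\begin{defn}
A \emph{NAC-coloring} colors the edges red and blue so that both colors occur and no cycle
has exactly one red edge or exactly one blue edge.
Two edges are \emph{tied} if they have the same color in every NAC-coloring.
\end{defn}

Being tied is an equivalence relation.
The first lemma says that tied edges can enclose only finitely many angles.
Its proof is the argument of~\cite[Theorem~3.1]{GLSflexible} with a sequence of complex
solutions in place of a valuation.
We use Chevalley's theorem~\cite[Theorem~3.16]{Harris} in the following form:
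\emph{the set of values of a polynomial on an algebraic subset of $\CC^m$ is finite
or has finite complement in $\CC$.}

\begin{lem}\label{lem:angle}
If $uv$ and $u'v'$ are tied edges and $\lambda$ is a labeling, then the quotient
\[
  \frac{\rho(v)-\rho(u)}{\rho(v')-\rho(u')}
\]
takes only finitely many values on the realizations $\rho$ compatible with $\lambda$.
\end{lem}
\begin{proof}
Put $e_1=uv$ and $e_0=u'v'$, and orient all edges.
For $p\colon V_G\to\CC$, let $p_e$ be the difference of the values of $p$ at the head and the
tail of $e$.
Consider the algebraic set
\[
  \mathcal X=\bigl\{(p,q)\in\CC^{V_G}\times\CC^{V_G} :
  p_{e_0}=1 \text{ and } p_eq_e=\lambda(e)^2 \text{ for all } e\in E_G\bigr\}.
\]
A realization $\rho$ gives the point $(\rho/\rho_{e_0},\,\rho_{e_0}\overline{\rho})$ of
$\mathcal X$, at which $p_{e_1}$ is the quotient in question, up to sign.
Suppose that the quotient takes infinitely many values.
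By Chevalley's theorem, there is a sequence in $\mathcal X$ along which $p_{e_1}\to0$.
Passing to a subsequence, we may assume that every $|p_e|$ has a limit in $[0,\infty]$.
Color $e$ red if the limit is $0$, and blue otherwise.
Then $e_1$ is red and $e_0$ is blue.
Moreover, $|q_e|\to\infty$ for red edges, while $q_e$ is bounded for blue edges.

With suitable signs, the $p_e$ sum to zero around every cycle, and so do the $q_e$.
The first sum shows that no cycle has exactly one blue edge.
The second shows that no cycle has exactly one red edge.
Hence we have a NAC-coloring in which $e_0$ and $e_1$ differ, a contradiction.
\end{proof}

To recognize tied edges, we only need a parity count.

\begin{lem}\label{lem:parity}
The edges of a triangle are tied.
If the sum of two triangles is a sum of 4-cycles, where edge sets are added modulo 2,
then all edges of the two triangles are tied.
\end{lem}
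\begin{proof}
In a NAC-coloring, a triangle has 0 or 3 red edges, and a 4-cycle has 0, 2 or 4.
Hence the numbers of red edges in the two triangles have the same parity, so they are equal.
\end{proof}

\section{Combinatorial conditions}\label{sec:comb}

We start with the necessary condition and then determine the structure of the small graphs
that satisfy it.

\begin{defn}[\cite{GLSinjective}]
Let $\Upairs(G)$ be the set of pairs of non-adjacent vertices that are joined by a path
whose edges are pairwise tied.
Add these pairs to $G$ as edges, and repeat with the new graph until nothing is added.
The result is the \emph{constant distance closure} $\CDC(G)$.
\end{defn}

\begin{thm}\label{thm:closure}
A graph $G$ is movable if and only if $\CDC(G)$ is movable.
In particular, $G$ is not movable if $\CDC(G)$ is complete.
\end{thm}
\begin{proof}
Since $G$ is a spanning subgraph of $\CDC(G)$, it suffices to show that adding $\Upairs(G)$
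preserves movability.
Take infinitely many non-congruent injective realizations $\rho$ compatible with one labeling
$\lambda$.
If the edges of a path $(u_0,\dots,u_k)$ are tied, then
\[
  |\rho(u_k)-\rho(u_0)|=\lambda(u_0u_1)
  \left|\sum_{j=1}^k\frac{\rho(u_j)-\rho(u_{j-1})}{\rho(u_1)-\rho(u_0)}\right|
\]
takes finitely many values by Lemma~\ref{lem:angle}.
Hence infinitely many of the realizations agree in the distances of all pairs in $\Upairs(G)$.
These distances are positive by injectivity, so they extend $\lambda$ as required.
\end{proof}

Let $D$ consist of two triangles with a common edge.
Let $N$ consist of a triangle $abc$, a 4-cycle $(a_1,a_2,b_1,c_1)$, and the edges
$aa_1,aa_2,bb_1,cc_1$.
Its two triangles are $abc$ and $aa_1a_2$.
The graph $N$ appears in~\cite{GLSinjective} as an example of a non-movable graph.

\begin{defn}
A graph is \emph{admissible} if, for each of its subgraphs isomorphic to $D$ or $N$,
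the vertices of the two triangles of this subgraph form a clique.
\end{defn}

Induced subgraphs of admissible graphs are admissible.

\begin{lem}\label{lem:admissible}
Every constant distance closure is admissible.
\end{lem}
\begin{proof}
The sum of the two triangles of $D$ is a 4-cycle.
The sum of the two triangles of $N$ is the sum of
\[
  (a_1,a_2,b_1,c_1),\quad (a,a_2,b_1,b),\quad (b,b_1,c_1,c),\quad (c,c_1,a_1,a).
\]
In both cases the union of the triangles is connected, and its edges are tied by
Lemma~\ref{lem:parity}.
As $\Upairs(\CDC(G))=\emptyset$, its vertices are pairwise adjacent.
\end{proof}

Many admissible graphs are covered by the following notion.

\begin{defn}
A \emph{layering} of $G$ consists of a partition $V_G=V_0\cup V_1\cup V_2$ with $|V_0|\ge2$ and
$V_1\ne\emptyset$, a map $h\colon V_G\to\ZZ$ that is injective on each $V_j$, and an integer $k$,
such that for every edge $uv$
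\[
  h(v)-h(u)=\begin{cases}
    0 & \text{if } u\in V_0 \text{ and } v\notin V_0,\\
    k & \text{if } u\in V_1 \text{ and } v\in V_2.
  \end{cases}
\]
The set $V_2$ may be empty.
\end{defn}

A \emph{matching cut} is a partition of the vertices into two non-empty sets such that the edges
between them form a matching, possibly empty.
If $G$ has at least three vertices, then a matching cut gives a layering:
let $V_0$ be a largest side and $V_1$ the other one, and let $h$ take equal values exactly on the
matched pairs.

The remaining graphs are listed in Table~\ref{tab:graphs}, under their names
from~\cite{GLSinjective}.
Each consists of a triangle $abc$, a graph $H$ disjoint from it, and edges joining every vertex
$a_j$ of $H$ to $a$, every $b_j$ to $b$, and every $c_j$ to $c$.

\begin{table}[htb]
\centering
\begin{tabular}{cl}
\toprule
graph & $H$\\
\midrule
$Q_1$ & the cycle $(a_1,b_1,a_2,c_1)$\\
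$Q_2$ & the cycle $(a_1,a_2,b_1,a_3,c_1)$\\
$Q_5$ & the triangle $b_1c_1d$ and the path $(d,a_1,a_2,b_1)$\\
$S_1$ & the triangle $a_1b_1c_1$ and the path $(a_1,b_2,a_2,b_1)$\\
$S_2$ & $K_{2,3}$ with sides $\{a_1,a_2\}$ and $\{b_1,b_2,c_1\}$\\
$S_3$ & $K_{2,3}$ with sides $\{b_1,c_1\}$ and $\{a_1,a_2,a_3\}$\\
$S_5$ & the cycle $(a_1,a_2,b_1,c_1,b_2)$\\
\bottomrule
\end{tabular}
\caption{The exceptional graphs.}
\label{tab:graphs}
\end{table}

\begin{thm}\label{thm:structure}
If $G$ is a non-complete admissible graph with $n\le8$ vertices, then at least one of the following
holds:
\begin{itemize}
\item[(a)] $|E_G|\le 2n-4$;
\item[(b)] there is a vertex $v$ such that $G-v$ is not complete, and $v$ has at most two neighbors
  or its neighbors form a clique;
\item[(c)] $G$ is bipartite and $n\ge3$;
\item[(d)] $G$ has a layering;
\item[(e)] $G$ is a spanning subgraph of a graph in Table~\ref{tab:graphs}.
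\end{itemize}
\end{thm}
\begin{proof}
Assume that (a), (b) and (c) fail.
Then $|E_G|\ge2n-3$ and $n\ge3$, and $G$ is not bipartite.
We may also assume that $G$ has no matching cut, since otherwise (d) holds.
The condition on $D$ shows that a vertex adjacent to two vertices of a clique is adjacent to
all its other vertices. Hence
\begin{equation}\label{eq:one}
  \text{a vertex outside a maximal clique has at most one neighbor in it.}
\end{equation}
In particular, $G-v$ is never complete, as $\{v\}$ would be one side of a matching cut.
Since (b) fails, all degrees are at least three and no neighborhood is a clique.

Suppose that $K$ is a maximal clique with $|K|\ge4$.
Every vertex of $K$ has a neighbor outside $K$, and by~\eqref{eq:one} no two share such a neighbor.
As $n\le8$, each has exactly one, and we get a matching cut.
So $G$ contains no $K_4$, and therefore neither $D$ nor $N$.

Given a triangle $T=abc$, a vertex $v$ of $G-T$ has at most one neighbor in $T$.
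If it has one, we call this neighbor the \emph{type} $\tau(v)$.
The degree bound and the absence of $D$ and $N$ give three rules:
\begin{itemize}
\item[(R1)] each of $a,b,c$ occurs as a type;
\item[(R2)] no path with three vertices in $G-T$ has the types $aaa$;
\item[(R3)] no 4-cycle in $G-T$ has the types $aabc$.
\end{itemize}
Here and below, $a,b,c$ may be permuted, and a cycle may be read from any vertex in either direction.
By (R2) and (R3), a 4-cycle in which all vertices have types reads $aabb$, $abab$ or $abac$.

\medskip\noindent
\emph{Case 1: $G$ has no triangle.}
Let $v$ have maximum degree, and let $R$ be the set of the other vertices not adjacent to $v$.
Since $G$ is not bipartite, $R$ contains an edge $xy$.
A neighbor of $v$ has at least two neighbors in $R$, and it is not adjacent to both $x$ and $y$.
Hence $|R|\ge3$ and $n\ge7$.
Then $2|E_G|\ge4n-6>3n$, so $v$ has degree at least four.
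It follows that $v$ has degree four and $R=\{x,y,z\}$, and that each neighbor of $v$ is adjacent to
$z$ and to exactly one of $x,y$.
By the degree bound, $x$ is adjacent to some neighbor of $v$.
So $x$ is not adjacent to $z$, and hence it is adjacent to at least two neighbors of $v$.
The same holds for $y$.
Thus $G$ is $S_2$ without the edge $ab$, where $(v,z,x,y)=(a_1,a_2,b,c)$.

\medskip\noindent
\emph{Case 2: $G$ has two vertex-disjoint triangles $T=abc$ and $T'$.}
The edges between them form a matching $M$ by~\eqref{eq:one}.
As $G$ has no matching cut, there is a further vertex.
Such a vertex has at most two neighbors in $T\cup T'$.
So there are exactly two further vertices $x,y$, they are adjacent, and each has one neighbor in
each triangle.
Now $|E_G|=11+|M|$ gives $|M|\ge2$.
Let $x',y'$ be the neighbors of $x,y$ in $T'$.
The edge $xy$ lies in at most one triangle, so after exchanging $T$ and $T'$ if necessary,
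$x'\ne y'$.

Suppose that $h\colon T\cup T'\to\ZZ$ is injective on each triangle, agrees at the two ends of each
edge of $M$, and satisfies
\begin{equation}\label{eq:layer}
  h(\tau(x))-h(\tau(y))=h(x')-h(y').
\end{equation}
The right side is non-zero.
Setting $h(x)=h(\tau(x))$ and $h(y)=h(\tau(y))$ therefore gives a layering with
$(V_0,V_1,V_2)=(T,\{x,y\},T')$.

Let $|M|=3$. Then all vertices of the cycle $(x,x',y',y)$ have types.
If it reads $abab$, then $G=S_1$.
If it reads $aabb$ or $abac$, put $h(b)=0$, $h(a)=1$, $h(c)=2$ and transfer $h$ to $T'$ along $M$.
The values of the types then have equal sums on the two diagonals of the cycle,
which is~\eqref{eq:layer}.

Let $|M|=2$, say $M=\{bb_1,cc_1\}$ and $T'=b_1c_1d$.
By the degree bound, $a\in\{\tau(x),\tau(y)\}$ and $d\in\{x',y'\}$.
If $\tau(x)=\tau(y)=a$, then by symmetry $x'=d$ and $y'=b_1$, so $G=Q_5$.
Otherwise, put $h(b)=h(b_1)=0$ and $h(c)=h(c_1)=1$, and choose $h(a)$ and $h(d)$ so that both sides
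of~\eqref{eq:layer} equal $2$.
Then $h(a),h(d)\notin\{0,1\}$, and we get a layering.

\medskip\noindent
\emph{Case 3: $G$ has a triangle $T=abc$, but no two vertex-disjoint triangles.}
The graph $H=G-T$ has at most five vertices, no triangle, and minimum degree at least two.
So it is a 4-cycle, a 5-cycle or $K_{2,3}$.
Every vertex of degree two in $H$ has a type.

If $H$ is a 4-cycle, then it reads $abac$ by (R1), and $G=Q_1$.

Let $H$ be a 5-cycle.
If adjacent vertices always have different types, then $H=(a_1,b_1,a_2,b_2,c_1)$, where the letters
indicate the types.
We get a layering with $V_0=T$, $V_1=\{a_2,b_2\}$, $V_2=\{a_1,b_1,c_1\}$ and $k=1$ by letting
$h$ be $0$, $1$, $2$ on the vertices written with $a$, $b$, $c$, respectively.
Otherwise the types read $aa\tau_1\tau_2\tau_3$, where $\tau_1,\tau_3\ne a$ by (R2).
Also $\tau_2\ne\tau_1,\tau_3$, since there are no disjoint triangles.
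With (R1), this leaves $aabac$ and $aabcb$, that is, $Q_2$ and $S_5$.

Finally, let $H=K_{2,3}$ with sides $\{x,y\}$ and $\{p,q,r\}$.
Since $|E_G|\ge13$, at least one of $x,y$ has a type.
Suppose first that no type occurs on both sides.
Then $p,q,r$ have the types $aaa$ or $bbc$.
In the first case $G=S_3$ by (R1), and in the second $G$ is a spanning subgraph of $S_2$.
Now suppose that $\tau(x)=\tau(p)=a$.
By (R2), no other vertex has type $a$.
If $y$ had a type, say $c$, then by (R1) we could assume $\tau(q)=b$, and the cycle $(x,p,y,q)$ would
violate (R3).
So $y$ has no type, and we may assume $\tau(q)=b$ and $\tau(r)=c$.
Deleting the triangle $axp$ from $G$ leaves the 5-cycle $(b,c,r,y,q)$, so the previous paragraph
applies to this triangle.
\end{proof}

\section{Construction of motions}\label{sec:constr}

We now treat the five outcomes of Theorem~\ref{thm:structure} in order.
The first two lemmas are standard; compare~\cite{AsimowRoth,GLSinjective}.

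\begin{lem}\label{lem:count}
A graph with $n$ vertices and at most $2n-4$ edges has a motion.
\end{lem}
\begin{proof}
Fix two vertices $u,v$.
The injective maps $\rho\colon V_G\to\CC$ with $\rho(u)=0$ and $\rho(v)\in\RR_{>0}$ are pairwise
non-congruent and form an open subset of $\RR^{2n-3}$.
The squared edge lengths define a smooth map from this set to $\RR^{E_G}$.
Near a point where its rank is maximal, the rank is constant and less than $2n-3$.
By the constant rank theorem, the fiber through this point contains an arc.
\end{proof}

\begin{lem}\label{lem:extend}
Let $v$ be a vertex that has at most two neighbors or whose neighbors form a clique.
If $G-v$ has a motion $\rho_t$, then $G$ has a motion.
\end{lem}
\begin{proof}
Fix $t_0$.
It suffices to define $\rho_t(v)$ continuously near $t_0$, at constant distances from the neighbors
of $v$, so that $\rho_{t_0}$ is injective.
If $v$ has at most one neighbor, let $\rho_t(v)=\rho_t(u)+s$ for a generic constant $s$, where $u$ is
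this neighbor, or any other vertex if there is none.
If $v$ has exactly two neighbors, place it at time $t_0$ at an unoccupied point off the line through
them.
The two circles on which $v$ must stay cross transversally there, so their intersection point persists
for $t$ near $t_0$.
Otherwise the neighbors form a clique.
Take two of them, $u$ and $w$, and let $\rho_t(v)=(1-s)\rho_t(u)+s\rho_t(w)$ for a generic real $s$.
The distance from $v$ to any neighbor $z$ is then determined by $s$ and the constant distances among
$u,w,z$.
\end{proof}

For $|t|<1$ and positive integers $j,l$, let
\[
  X_j=\sqrt{j+t},\qquad Y_l=i\sqrt{l-t}.
\]
The lengths $|X_j\pm Y_l|=\sqrt{j+l}$ do not depend on $t$.
This is the principle of Dixon's first mechanism.

\begin{lem}[Dixon~\cite{Dixon}]\label{lem:dixon}
A bipartite graph with at least three vertices has a motion.
\end{lem}
\begin{proof}
Place a largest side at $X_1,X_2,\dots$ and the other side at $Y_1,Y_2,\dots$.
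The realizations are pairwise non-congruent because $X_2-X_1$ is strictly decreasing in $t$.
\end{proof}

From now on we write $X,X',Y,Y'$ for $X_1,X_2,Y_1,Y_2$.

\begin{lem}\label{lem:linear}
Assign distinct integer linear forms in $X,X',Y,Y'$ to the vertices of $G$.
Suppose that the difference along every edge is a multiple of some $X_j\pm Y_l$, and that $X$ is a
rational linear combination of differences of the assigned forms.
Then $G$ has a motion.
\end{lem}
\begin{proof}
The forms define realizations $\rho_t$ with constant edge lengths.
At $t=0$, the four functions take the values $1,\sqrt2,i,i\sqrt2$, which are linearly independent
over $\QQ$.
Hence $\rho_t$ is injective for small $|t|$.
A direct isometry multiplies all differences by one number of modulus~$1$.
So congruent realizations have the same value of $|X|=\sqrt{1+t}$, and thus the same $t$.
\end{proof}

We often use the linearly independent forms
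\[
  \alpha=Y-X,\qquad \beta=X+Y,\qquad \gamma=X'-Y.
\]
Since $\alpha+\beta+\gamma=X'+Y$, multiples of $\alpha$, $\beta$, $\gamma$ and $\alpha+\beta+\gamma$
are all allowed along edges. Also, $2X=\beta-\alpha$.
Motions that use only these four directions are instances of the construction from a moving
quadrilateral in~\cite{GLSinjective}.

\begin{cor}\label{cor:layer}
A graph with a layering has a motion.
\end{cor}
\begin{proof}
Assign $h(v)\alpha+s_j$ to $v\in V_j$, where
\[
  (s_0,s_1,s_2)=\begin{cases}
    (0,\,-k\beta,\,k\gamma) & \text{if } k\ne0,\\
    (0,\,\beta,\,2\beta)    & \text{if } k=0.
  \end{cases}
\]
These forms are distinct.
The difference is a multiple of $\alpha$ along an edge inside a layer, and it is $s_j$ along an edge
from $V_0$ to $V_j$.
Along an edge from $V_1$ to $V_2$, it is $k(\alpha+\beta+\gamma)$ if $k\neq 0$, and $\beta$ if $k=0$.
Two vertices of $V_0$ and one of $V_1$ give differences that span $\alpha$ and $\beta$, hence $X$.
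So Lemma~\ref{lem:linear} applies.
\end{proof}

The graphs in Table~\ref{tab:graphs} were shown to be movable in~\cite{GLSinjective}, and our motions
of $Q_1,Q_2,Q_5$ and $S_1$ are of the kinds found there.
For $S_2$ and $S_3$, that paper uses Dixon's second mechanism, but the first one suffices.

\begin{cor}\label{cor:six}
The graphs $Q_1,Q_2,Q_5,S_1,S_2$ and $S_3$ have motions.
\end{cor}
\begin{proof}
We apply Lemma~\ref{lem:linear}, denoting the form of a vertex by the name of the vertex.
For $Q_2$ and $Q_5$, take
\begin{align*}
  Q_2\colon\quad (a,b,c,a_1,a_2,a_3,b_1,c_1)
    &=(0,\ \alpha,\ -\alpha,\ \beta,\ -\beta,\ \gamma,\ \alpha+\gamma,\ \beta+\gamma),\\
  Q_5\colon\quad (a,b,c,a_1,a_2,b_1,c_1,d)
    &=(\beta-\gamma,\ \beta,\ \beta+\gamma,\ -\beta-\gamma,\ -\gamma,\ 0,\ -\alpha,\ \alpha).
\end{align*}
Then $a_1-b=2X$ in $Q_2$ and $b-d=2X$ in $Q_5$.
The edges have the following directions, where three letters stand for a triangle.
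\[
\begin{array}{c|cccc}
      & \alpha & \beta & \gamma & \alpha+\beta+\gamma\\ \hline
  Q_2 & abc,\ a_3b_1 & aa_1a_2,\ a_3c_1 & aa_3,\ bb_1,\ a_1c_1 & a_2b_1,\ cc_1\\
  Q_5 & b_1c_1d      & aa_1a_2,\ bb_1   & abc,\ a_2b_1         & a_1d,\ cc_1
\end{array}
\]

Both $S_1$ and $S_2$ consist of a $K_{3,3}$ and the vertices $c,c_1$.
Place the sides of the $K_{3,3}$ and the vertex $c$ at
\[
  (a,b_1,b_2)=(X,-X,X'),\qquad (b,a_1,a_2)=(Y,-Y,Y'),\qquad c=2X-Y.
\]
Then $a-b_1=2X$, and the edges of the triangle $abc$ are multiples of $X-Y$.
In $S_1$, put $c_1=X-2Y$.
The edges of the triangle $a_1b_1c_1$ are multiples of $X-Y$, and $c-c_1=X+Y$.
In $S_2$, put $c_1=X-Y+Y'$, so that
\[
  c_1-a_1=X+Y',\qquad c_1-a_2=X-Y,\qquad c-c_1=X-Y'.
\]
The same forms work for $Q_1=S_2-b_2$.

The graph $S_3$ consists of a $K_{3,3}$ and the vertices $b,c$. Take
\begin{gather*}
  (a,b_1,c_1)=(X',X,-X),\qquad (a_1,a_2,a_3)=(Y,-Y,Y'),\\
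  b=X'+X+Y,\qquad c=X'-X-Y.
\end{gather*}
The edges of $abc$ are multiples of $X+Y$, while $b-b_1=X'+Y$ and $c-c_1=X'-Y$.
Finally, $b_1-c_1=2X$.
\end{proof}

For the last graph, we write one of the motions from~\cite{GLSinjective} in complex coordinates.

\begin{lem}\label{lem:S5}
The graph $S_5$ has a motion.
\end{lem}
\begin{proof}
For $z=e^{it}$, the numbers
\[
  \varphi=\frac{2z-1}{2-z}\qquad\text{and}\qquad \psi=-\frac{2z+1}{2+z}
\]
have modulus $1$. Place the vertices at
\begin{gather*}
  (a,b,c)=\bigl(0,1,-\tfrac35\bigr),\qquad (a_1,a_2)=(-2z,2z),\\
  b_1=1+2\varphi,\qquad b_2=1+2\psi,\qquad c_1=1+2\varphi+2\psi.
\end{gather*}
The triangles $abc$ and $aa_1a_2$ and the rhombus $(b,b_1,c_1,b_2)$ have constant edge lengths.
So do the other three edges, since
\[
  b_1-a_2=z\varphi,\qquad b_2-a_1=-z\psi,\qquad
  c_1-c=\frac{8(4z^2-1)}{5(4-z^2)}=-\frac85\varphi\psi .
\]
The eight positions are distinct rational functions of $z$, so the realization is injective for all
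$t$ in some subinterval of $(0,\pi)$.
On this interval, the distance $|b-a_2|=|1-2z|$ is strictly increasing.
\end{proof}

We can now put the pieces together.

\begin{thm}\label{thm:motion}
Every non-complete admissible graph with at most $8$ vertices has a motion.
\end{thm}
\begin{proof}
We use induction on the number of vertices and apply Theorem~\ref{thm:structure}.
In case~(b), the graph $G-v$ is admissible and not complete, so it has a motion, which extends by
Lemma~\ref{lem:extend}.
Cases (a), (c) and (d) are Lemma~\ref{lem:count}, Lemma~\ref{lem:dixon} and Corollary~\ref{cor:layer}.
Case (e) follows from Corollary~\ref{cor:six} and Lemma~\ref{lem:S5}.
\end{proof}

\begin{cor}\label{cor:main}
For a graph $G$ with at most $8$ vertices, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is movable;
\item[(ii)] $\CDC(G)$ is not complete;
\item[(iii)] $G$ is a spanning subgraph of a non-complete admissible graph.
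\end{itemize}
\end{cor}
\begin{proof}
Theorem~\ref{thm:closure} gives (i)$\Rightarrow$(ii), Lemma~\ref{lem:admissible} gives
(ii)$\Rightarrow$(iii), and Theorem~\ref{thm:motion} gives (iii)$\Rightarrow$(i).
\end{proof}

It remains to show that the bound cannot be raised.
Let $G_9$ be the graph on $\ZZ/9\ZZ$ with the \emph{short} edges $\{j,j+1\}$ and the \emph{long} edges
$\{j,j+3\}$.
The long edges form three triangles $T_0,T_1,T_2$, the residue classes modulo~$3$.
The short edges form a perfect matching between each two of them.
Thus $G_9$ consists of three prisms, closed up with a twist.
The idea below is that a prism can only move by translating one triangle against the other,
which is known from~\cite{GLSclassification}, and that the twist prevents this.

\begin{thm}\label{thm:nine}
The graph $G_9$ is not movable, although $\CDC(G_9)=G_9$ is not complete.
\end{thm}
\begin{proof}
For $r\in\{0,1,2\}$, color the short edges that meet $T_r$ red and all other edges blue.
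The red edges form an edge cut, so no cycle has exactly one of them.
They also form three disjoint paths $(j-1,j,j+1)$, $j\in T_r$, with non-adjacent ends, so no cycle has
exactly one blue edge.
Hence we have three NAC-colorings.
They distinguish the three matchings from each other and from the long edges.
A path of tied edges is therefore a single short edge or lies in a triangle, and $\CDC(G_9)=G_9$.

The sum of the 4-cycles $(j,j+1,j+4,j+3)$ over $j\in T_r$ is the sum of $T_r$ and $T_{r+1}$.
By Lemma~\ref{lem:parity}, all long edges are tied.
Suppose that some labeling has an infinite family of non-congruent injective realizations $\rho$,
and write
\[
  d_j=\rho(j+3)-\rho(j),\qquad w_j=\rho(j+1)-\rho(j).
\]
After rotating the realizations, $d_0$ is constant on the family.
By Lemma~\ref{lem:angle}, we can pass to an infinite subfamily on which all $d_j$ are constant.

We claim that every $w_j$ takes infinitely many values.
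Otherwise, $w_j$ is constant on an infinite subfamily.
Then so is $w_{j+1}+w_{j+2}=d_j-w_j$, which is non-zero because $\rho(j+3)\ne\rho(j+1)$.
Since $|w_{j+1}|$ and $|w_{j+2}|$ are prescribed, $w_{j+1}$ lies on two fixed circles with different
centers and takes at most two values.
But $w_j$, $w_{j+1}$ and the long edge vectors determine $\rho$ up to translation, a contradiction.

Now $w_{j+3}=w_j+(d_{j+1}-d_j)$.
So the infinitely many values of $w_j$ lie on a circle with center $0$ and on a circle with center
$d_j-d_{j+1}$.
Hence $d_{j+1}=d_j$ for all $j$.
This gives $3d_0=d_0+d_3+d_6=0$, which is impossible.
\end{proof}

\begin{rem}
Enlarging $T_0$ to a bigger clique gives a counterexample for every number of vertices above $9$.
The three NAC-colorings extend by coloring the new edges blue, so the graph is still its own closure.
It is not movable, since a realization of $G_9$ leaves at most two positions for each new vertex.
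\end{rem}

\section*{Conclusion}

Up to 8 vertices, movability is decided by a local rule: as long as possible, complete the two triangles
of a copy of $D$ or $N$ to a clique.
The result is the smallest admissible graph containing the given one, so by Corollary~\ref{cor:main} the
given graph is movable exactly when the result is not complete.
From 9 vertices on, even the constant distance closure is not enough.
The obstruction in $G_9$ is a contradiction between forced parallelograms, which the closure does not
record.
It would be interesting to know how far a closure that also records such linear relations characterizes
movability.

\end{document}
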